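\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\tV}{\widetilde{V}}
\newcommand{\tE}{\widetilde{E}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

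\title{The excitation spectrum of metastable two-dimensional Bose gases:\\ Bogoliubov theory for interactions with bound states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $N$ bosons in the two-dimensional Gross-Pitaevskii regime, with a radial, compactly supported pair potential of arbitrary sign and strength. Only a zero-energy $s$-wave resonance is excluded. The potential may have any number of bound states, and the ground state energy may be of order $-N^2e^{2N}$. We prove that Bogoliubov theory holds nevertheless. On the unit torus, the excitation Hamiltonian converges in the strong resolvent sense to the Bogoliubov Hamiltonian of a repulsive gas. Every Bogoliubov level survives as a metastable state. Its lifetime is at least $N^{3/2-\delta}$ for every such potential, and it is exponentially long in $N$ for almost every coupling constant. In the plane, condensates follow the defocusing Gross-Pitaevskii equation, even when the interaction is purely attractive.
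\end{abstract}

\section{Introduction}

The atoms used to produce Bose-Einstein condensates attract each other strongly enough to form molecules. A condensate in the laboratory is therefore far from the ground state of its Hamiltonian. It is a metastable state, which eventually decays by three-body recombination. In physics one ignores the molecules and applies Bogoliubov theory \cite{B} to a repulsive interaction with the same scattering length. The mathematical theory of dilute gases usually starts after this replacement, by assuming a non-negative potential \cite{LSSY}. The purpose of this paper is to justify the replacement, in two dimensions and in the Gross-Pitaevskii regime.

Let $\Lambda=\R^2/\mathbb{Z}^2$ be the unit torus. On the space $L^2_s(\Lambda^N)$ of permutation symmetric wave functions we consider
\begin{equation}\label{eq:H}
H_N=\sum_{j=1}^N-\Delta_{x_j}+\sum_{i<j}e^{2N}V\big(e^N(x_i-x_j)\big).
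\end{equation}
Throughout, $V\in L^2(\R^2)$ is real, radial and supported in a disk $|x|\le R_0$. Then $H_N$ is self-adjoint on the symmetric functions in $H^2(\Lambda^N)$. The zero-energy equation
\begin{equation}\label{eq:scat}
-\Delta f+\tfrac12Vf=0
\end{equation}
has a radial solution $f\in H^2_{\rm loc}(\R^2)$, unique up to a factor. For $|x|\geq R_0$ it has the form $c_1\log|x|+c_2$. We call $V$ \emph{non-resonant} if $c_1\neq0$. In this case we normalize $f$ so that
\[
f(x)=\log(|x|/\fa)\qquad\text{for }|x|\ge R_0,
\]
which defines the scattering length $\fa\in(0,\infty)$. Every non-zero $V\geq0$ is non-resonant. For an arbitrary $V\ne0$, the potential $\lambda V$ is non-resonant for all $\lambda$ outside a discrete set (see Sect.~\ref{sec:exp}).

To state the results we need the Bogoliubov Hamiltonian. Let $\Lambda_+^*=2\pi\mathbb{Z}^2\setminus\{0\}$. Let $\cF_+$ be the bosonic Fock space over the orthogonal complement of $\varphi_0\equiv1$ in $L^2(\Lambda)$, with creation and annihilation operators $a_p^*,a_p$, $p\in\Lambda_+^*$. Following \cite{LNSS}, we define the isometry $U_N:L^2_s(\Lambda^N)\to\cF_+$ by $U_N\sum_{n=0}^N\alpha_n\otimes_s\varphi_0^{\otimes(N-n)}=(\alpha_0,\dots,\alpha_N,0,\dots)$. We set
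\begin{equation}\label{eq:Bog}
\bH=T\Big(\sum_{p\in\Lambda_+^*}\sqrt{|p|^4+8\pi p^2}\;a_p^*a_p\Big)T^*,\qquad
T=\exp\Big(\frac12\sum_{p\in\Lambda^*_+}\tau_p\,(a_p^*a_{-p}^*-a_pa_{-p})\Big),
\end{equation}
where $\tanh(2\tau_p)=-4\pi/(p^2+4\pi)$. The eigenvalues of $\bH$ are the finite sums $\sum_pn_p\sqrt{|p|^4+8\pi p^2}$ with integers $n_p\geq 0$. We list them with multiplicity as $0=e_1<e_2\le e_3\le\dots$. Finally, with $J_0$ the Bessel function of order zero, we put
\begin{equation}\label{eq:EN}
E_N=2\pi(N-1)+2\pi\log\fa+\pi^2+\frac12\sum_{p\in\Lambda_+^*}\Big[\sqrt{|p|^4+8\pi p^2}-p^2-4\pi+\frac{8\pi^2}{p^2}\big(1-J_0(|p|)\big)\Big].
\end{equation}
For $0\le V\in L^3(\R^2)$, Caraci, Cenatiempo and Schlein \cite{CCS2} proved that the lowest eigenvalues of $H_N$ are $E_N+e_j+o(1)$. Our main theorem shows that these levels govern the condensate without any condition on the sign of $V$.

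\begin{theorem}\label{thm:main}
Let $V$ be non-resonant.
\begin{enumerate}[a)]
\item For every $\xi\in\cF_+$ and every $t_0>0$,
\begin{equation}\label{eq:strong}
\lim_{N\to\infty}\ \sup_{|t|\le t_0}\big\|U_Ne^{-it(H_N-E_N)}U_N^*\xi-e^{-it\bH}\xi\big\|=0 .
\end{equation}
\item Let $n\in\mathbb{N}$ and $\delta>0$. There is $C>0$ such that, for all large $N$, there are orthonormal vectors $\Phi_{N,1},\dots,\Phi_{N,n}\in D(H_N)$ and real numbers $E_{N,1},\dots,E_{N,n}$ with
\begin{equation}\label{eq:levels}
|E_{N,j}-E_N-e_j|\le CN^{-1/10+\delta},\qquad\lim_{N\to\infty}\dist\big(U_N\Phi_{N,j},\ker(\bH-e_j)\big)=0,
\end{equation}
and
\begin{equation}\label{eq:width}
\|(H_N-E_{N,j})\Phi_{N,j}\|\le CN^{-3/2+\delta}.
\end{equation}
\end{enumerate}
\end{theorem}

By \eqref{eq:width}, the state $\Phi_{N,j}$ is stationary in norm, up to a phase, for $|t|\ll N^{3/2-\delta}$. For typical potentials the lifetime is much longer.

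\begin{theorem}\label{thm:exp}
Let $V\neq0$. For almost every $\lambda\in\R$, the potential $\lambda V$ is non-resonant and Theorem~\ref{thm:main}\,b) holds for it with \eqref{eq:width} replaced by
\[
\|(H_N-E_{N,j})\Phi_{N,j}\|\le e^{-(1-\delta)N}.
\]
\end{theorem}

The method also applies to non-uniform condensates in the plane.

\begin{theorem}\label{thm:GP}
Let $V$ be non-resonant and let $H_N$ be the operator \eqref{eq:H} on $L^2_s(\R^{2N})$. Let $\varphi\in H^3(\R^2)$ with $\|\varphi\|=1$. Then, for every $t\geq 0$, the one-particle density matrix of $e^{-itH_N}\varphi^{\otimes N}$ converges in trace norm to $|\varphi_t\rangle\langle\varphi_t|$, where
\[
i\partial_t\varphi_t=-\Delta\varphi_t+4\pi|\varphi_t|^2\varphi_t,\qquad\varphi_{t=0}=\varphi .
\]
\end{theorem}

\medskip

\noindent{\it Remarks.}
\begin{enumerate}[i)]
\item No stability is assumed. If $\int V<0$, two particles bind \cite{S}. Putting all particles into one orbital of width $Ce^{-N}$ then gives $\inf\sigma(H_N)\le-cN^2e^{2N}$. The Bogoliubov levels lie far inside the spectrum, among states of molecules and clusters, and they cannot be found by the min-max principle. Part a) identifies them through spectral weight. It says that the spectral measure of $H_N-E_N$ in the state $U_N^*\xi$ converges weakly to that of $\bH$ in the state $\xi$. Equivalently, $U_N(H_N-E_N-z)^{-1}U_N^*\to(\bH-z)^{-1}$ strongly for $z\notin\R$.

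\item The effective interaction is repulsive, with the coupling $4\pi$, even if $V\le0$. The reason is that the scattering length $e^{-N}\fa$ is always positive and enters through the logarithm $\log(e^N/\fa)\simeq N$. This should be contrasted with attractive potentials carrying a mean-field factor $1/N$, which lead to the focusing equation; see \cite{BDN,R} and the references there.

\item For $V\geq0$, the two-dimensional theory is well developed. The ground state energy in the thermodynamic limit is known to leading \cite{LY} and second order \cite{FGJMO}. In the Gross-Pitaevskii regime, condensation with an almost optimal rate was shown in \cite{CCS1}, the spectrum was computed in \cite{CCS2}, and the condensate dynamics was derived in \cite{JLP}. For three dimensions see \cite{ESY,BBCS}. Potentials with a negative part were treated, in three dimensions, in \cite{L,Y} for the energy and in \cite{JP} for the dynamics. These works need a repulsive core that dominates the attraction and prevents binding. The collapsed ground states of planar bosons with point interactions are studied in \cite{FS}. We use the results of \cite{CCS2} and \cite{JLP} as inputs, for one auxiliary repulsive potential.

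\item Theorems~\ref{thm:main} and~\ref{thm:GP} make no assumption on the three-body problem. In particular, a trimer exactly at threshold is allowed. Their proofs are unchanged if one adds to $H_N$ a bounded, compactly supported three-body potential, scaled as in \eqref{eq:H}, because our approximate solutions vanish on its support.

\item The results are restricted to the Gross-Pitaevskii regime. At fixed density in the thermodynamic limit, recombination is expected to occur at a positive rate per unit volume, so that an approximation in norm cannot be expected. We do not treat that problem. We also prove no upper bounds on the lifetime.
\end{enumerate}

The usual proofs of Bogoliubov theory control excitations by their energy. This is impossible here, and we rely on unitarity instead. We construct a repulsive reference Hamiltonian $\tH_N$ with the same scattering length, and a multiplication operator $J$ close to the identity, such that $H_NJ-J\tH_N$ is small \emph{in operator norm} on low-energy states of $\tH_N$. All a-priori estimates then concern the repulsive gas only.

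The operator $J$ does two things. When two particles are close, it exchanges the scattering solution of the reference potential for $f$. When three particles are close, it sets the wave function to zero. The second operation looks dangerous. The Laplacian of the cutoff is of size $e^{2N}$, a triple collision occupies a volume $e^{-4N}$, and there are $N^3$ triples. This suggests a squared error of order $N^3$. However, each of the three pairs suppresses the wave function by a factor $1/N$, so the true squared error is about $N^3\cdot N^{-6}$. We prove this suppression by a three-body Hardy inequality with a logarithmic correction. A second estimate shows that, in a two-body collision, the reference wave function is proportional to its scattering solution, up to errors controlled by the same three-body quantity. Bosonic symmetry is essential in this step.

Several ideas come from elsewhere. Cutting out a set of codimension four is the mechanism behind the essential self-adjointness of the Laplacian on $C_c^\infty(\R^4\setminus\{0\})$ \cite[Theorem X.11]{RS}. The third power of the logarithm is the non-collision exponent of three planar random walks \cite{CMP,LTZ}. The resulting suppression of recombination is known in physics \cite{HH,DAE}. Regularity of a wave function divided by the scattering solution is a central tool in \cite{ESY}. Our weighted estimates are of Agmon type \cite{A}, and Theorem~\ref{thm:exp} uses spectral averaging \cite{SW,CH}.

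The paper is organized as follows. In Sect.~\ref{sec:ref} we define $\tH_N$ and $J$ and state the comparison estimate, Prop.~\ref{prop:comp}. Three-body and two-body collisions are analyzed in Sects.~\ref{sec:three} and~\ref{sec:two}, and Prop.~\ref{prop:comp} is proved in Sect.~\ref{sec:comp}. Theorems~\ref{thm:main} and~\ref{thm:GP} follow in Sect.~\ref{sec:proof}, and Theorem~\ref{thm:exp} in Sect.~\ref{sec:exp}. The appendix derives from \cite{CCS2} the facts that we need about $\tH_N$.

\section{The reference Hamiltonian}\label{sec:ref}

In Sects.~\ref{sec:ref}--\ref{sec:comp} the particles move either in $\Lambda$ or in $\R^2$. We write $x_{ij}=x_i-x_j$, we let $|x_{ij}|$ be the distance between $x_i$ and $x_j$, and we put $\jb{x}=(1+|x|^2)^{1/2}$. We fix a smooth function $\chi:[0,\infty)\to[0,1]$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$.

We choose the reference potential weak and wide. Let $m(s)=1-\exp(-s^2/(1-s^2))$ for $0\le s<1$, and $m(s)=1$ for $s\ge1$. For a small parameter $\kappa>0$, independent of $N$, we define on $\R^2$
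\begin{equation}\label{eq:g}
g(x)=\frac1\kappa+\int_1^{|x|}\frac{m(s)}{s}\,ds,\qquad \tV=\frac{2\Delta g}{g},\qquad b=\frac{\nabla g}{g}.
\end{equation}
We also set
\[
\varrho=\fa e^{1/\kappa},\qquad V_\varrho(x)=\varrho^2V(\varrho x),\qquad q(x)=\frac{f(\varrho x)}{g(x)},\qquad \ell(s)=\frac1\kappa+\log\jb{s}.
\]

\begin{lemma}\label{lm:g}
The following statements hold if $\kappa$ is small enough, depending on $V$.
\begin{enumerate}[i)]
\item $\tV$ is smooth, radial and supported in $|x|\le1$, and $\tV(x)\ge4(1-m(|x|))/g(x)\ge0$. Both $\tV$ and $V_\varrho$ have scattering length $e^{-1/\kappa}$.
\item With a universal constant $C$,
\[
|g(x)-\ell(|x|)|\le C,\qquad|b(x)|\le\frac{C}{\jb{x}\,\ell(|x|)},\qquad|\nabla b(x)|\le\frac{C}{\jb{x}^2\ell(|x|)} .
\]
\item $q$ is Lipschitz, $|q|\le1$, $q=1$ for $|x|\ge1$, $\Delta q\in L^2(\R^2)$, and
\begin{equation}\label{eq:q}
-2\Delta q+(V_\varrho-\tV)q=4\,b\cdot\nabla q .
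\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
The function $g$ is smooth and at least $1/(2\kappa)$. It satisfies $g(x)\geq1/\kappa+\log|x|$, with equality for $|x|\ge1$. Moreover $\Delta g=m'(|x|)/|x|\ge2(1-m(|x|))$. On the other hand, $f(\varrho x)=1/\kappa+\log|x|$ for $\varrho|x|\ge R_0$, and $\varrho\geq R_0$ for small $\kappa$. This gives i) and ii), and $q=1$ for $|x|\geq 1$.

If $\varrho|x|\ge\max(R_0,\fa)$, then $0\le f(\varrho x)\le g(x)$. Otherwise $|f(\varrho x)|$ is bounded independently of $\kappa$, hence by $g(x)$. Thus $|q|\le1$. The identity $2\pi rf'(r)=\frac12\int_{|x|\le r}Vf$ and the Cauchy-Schwarz inequality show that $f'$ is bounded. Finally, \eqref{eq:q} follows by inserting $f(\varrho\,\cdot)=qg$ into the rescaled equation \eqref{eq:scat}.
\end{proof}

Let $L=e^N/\varrho$. The pair potential in \eqref{eq:H} is $L^2V_\varrho(L\,\cdot)$, and we define
\begin{equation}\label{eq:tH}
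\tH_N=\sum_{j=1}^N-\Delta_{x_j}+\sum_{i<j}L^2\tV(Lx_{ij}).
\end{equation}
This is the operator \eqref{eq:H} for the non-negative potential $\varrho^{-2}\tV(\cdot/\varrho)$, whose scattering length is $\fa$. We denote by $E_N'\ge0$ the bottom of the spectrum of $N-3$ bosons with the same pair potential $L^2\tV(L\,\cdot)$. The hyperradius of a triple is
\[
R_{ijk}=\Big(\tfrac13\big(|x_{ij}|^2+|x_{ik}|^2+|x_{jk}|^2\big)\Big)^{1/2},
\]
and the comparison operator is multiplication by
\begin{equation}\label{eq:J}
J=\prod_{i<j}q(Lx_{ij})\prod_{i<j<k}\big(1-\chi(LR_{ijk}/2)\big).
\end{equation}
We have $|J|\le1$, and $J=1$ outside the set $S=\{\min_{i<j}|x_{ij}|\le4/L\}$.

\begin{prop}\label{prop:comp}
Let $0<\delta<1$ and let $\kappa$ be small enough, depending on $\delta$ and $V$. There is $C>0$ such that, for all large $N$ and all $1\le K\le N^2$, the projection $P=\one(\tH_N\le K)$ satisfies $\operatorname{Ran}JP\subset D(H_N)$ and
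\begin{align}
\|(J-1)P\|&\le2\|\one_SP\|\le CN^2e^{-N},\label{eq:J1}\\
\|(H_NJ-J\tH_N)P\|&\le CN^{-3/2+\delta}\big(1+(K-E_N')_+\big)^{1/2}(1+K/N)^{1/2}.\label{eq:comp}
\end{align}
All functions in the range of $(H_NJ-J\tH_N)P$ vanish outside $S$.
\end{prop}

These bounds control the dynamics, because Duhamel's formula gives
\begin{equation}\label{eq:duh}
\big\|\big(e^{-itH_N}-e^{-it\tH_N}\big)P\big\|\le2\|(J-1)P\|+|t|\,\|(H_NJ-J\tH_N)P\| .
\end{equation}

From here to the end of Sect.~\ref{sec:comp} we multiply lengths by $L$. The particles then move in the torus of side $L$ or in $\R^2$. The operators $L^{-2}H_N$ and $L^{-2}\tH_N$ become
\[
H=-\Delta+\sum_{i<j}V_\varrho(x_{ij}),\qquad\tH=-\Delta+\sum_{i<j}\tV(x_{ij}),
\]
where $\Delta$ and $\nabla$ without index act on all variables. Let $\cP$ be the spectral subspace $\{\tH\le KL^{-2}\}$. It is invariant under $\tH$, and its elements lie in every Sobolev space $H^k$. By symmetry and $\tV\ge0$,
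\begin{equation}\label{eq:kin}
\|\tH u\|\le KL^{-2}\|u\|,\qquad\|\nabla_iu\|^2\le(K/N)L^{-2}\|u\|^2\qquad(u\in\cP).
\end{equation}
We write $\fh$ for the quadratic form of $\tH$, also on non-symmetric functions. For a real, bounded Lipschitz weight $Z$ we have the localization formula
\begin{equation}\label{eq:IMS}
\re\langle Z^2u,\tH u\rangle=\fh[Zu]-\big\||\nabla Z|u\big\|^2 .
\end{equation}
The next bound loses powers of $N$. We apply it to terms that are exponentially small.

\begin{lemma}\label{lm:crude}
Let $F\ge0$ be a function of $x_1,\dots,x_N$ and let $I$ be a set of at most three indices. Then, for $u\in\cP$,
\[
\langle u,Fu\rangle\le C(KL^{-2})^{|I|}\Big(\sup_{x_{I^c}}\int F\,dx_I\Big)\|u\|^2 .
\]
\end{lemma}

\begin{proof}
Let $t=L^2/K$ and write $u=e^{-t\tH}u'$, with $\|u'\|\le e\|u\|$. Since $\tV\ge0$, the Trotter formula gives $|u|\le e^{t\Delta_I}u''$, where $u''=e^{t\Delta_{I^c}}|u'|$. Since $t\le L^2$, the one-particle heat kernel has squared $L^2$-norm at most $C/t$. Hence $|u(x)|^2\le Ct^{-|I|}\int|u''(y_I,x_{I^c})|^2dy_I$. Now multiply by $F$ and integrate.
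\end{proof}

For the rest of the proof of Prop.~\ref{prop:comp} we fix a normalized $\Psi\in\cP$ and put
\begin{equation}\label{eq:cE}
\beta=3-\delta,\qquad\cE=L^{-4}N^{-2\beta}\big(1+(K-E_N')_+\big)(1+K/N).
\end{equation}
We call a quantity \emph{negligible} if it is at most $N^CL^{-17/4}$. For large $N$, negligible quantities are smaller than $\cE$.

\section{Three-body collisions}\label{sec:three}

In this section $R=R_{123}$. In the plane, $R^2=\sum_{i=1}^3|x_i-\bar x|^2$ with $\bar x=(x_1+x_2+x_3)/3$. Thus $R$ is the Euclidean norm on the four-dimensional space of relative configurations. On the torus the same description holds on $\{R\le L/6\}$, which is the product of a ball in $\R^4$ and a torus for $\bar x$.

\subsection{A Hardy inequality for three particles}

Hardy's inequality in $\R^4$ reads $-\Delta\ge R^{-2}$. The interaction improves it by almost $6/(R^2\ell(R))$. We state this in the form in which it will be used.

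\begin{lemma}\label{lm:hardy}
Let $w=\jb{R}^{-1}\ell(R)^{-\beta}$, and let $\kappa$ be small enough, depending on $\delta$. Then every $H^1$-function $u$ of $x_1,x_2,x_3$ supported in $\{R\le L/6\}$ satisfies
\[
\int|\nabla u|^2+\sum_{i<j\le3}\int\tV(x_{ij})|u|^2\ \ge\ \int\Big(\frac{|\nabla w|^2}{w^2}+\frac{\delta}{2\jb{R}^2\ell(R)}\Big)|u|^2 .
\]
\end{lemma}

\begin{proof}
In this proof, constants are universal. We abbreviate $b_{ij}=b(x_{ij})$, and similarly $g_{ij}$, $\tV_{ij}$ and $m_{ij}=m(|x_{ij}|)$. For a smooth real vector field $Y$, expanding $\int|\nabla u-Yu|^2\ge0$ gives $\int|\nabla u|^2\ge-\int(\dv Y+|Y|^2)|u|^2$. We take
\[
Y=\gamma Y_1-Y_2,\qquad Y_1=\nabla\log(g_{12}g_{13}g_{23}),\qquad Y_2=\nabla\log\jb{R},\qquad\gamma=1-\delta/6 .
\]
Let $Q=b_{12}\cdot(b_{13}-b_{23})+b_{13}\cdot b_{23}$. This expression is symmetric in the three particles. Using $\dv b=\tV/2-|b|^2$ and $x\cdot b(x)=m(|x|)/g(x)$, we find
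\begin{gather*}
\dv Y_1=\sum_{i<j}\big(\tV_{ij}-2|b_{ij}|^2\big),\qquad|Y_1|^2=2\sum_{i<j}|b_{ij}|^2+2Q,\\
Y_1\cdot Y_2=\frac1{\jb{R}^2}\sum_{i<j}\frac{m_{ij}}{g_{ij}},\qquad\dv Y_2-|Y_2|^2=\frac1{\jb{R}^2}+\frac3{\jb{R}^4}.
\end{gather*}
Dropping the non-negative term $2\gamma(1-\gamma)\sum|b_{ij}|^2$, we obtain
\begin{equation}\label{eq:loc}
\sum_{i<j}\tV_{ij}-\dv Y-|Y|^2\ge\frac1{\jb{R}^2}+\Big[\frac3{\jb{R}^4}+\sum_{i<j}\Big((1-\gamma)\tV_{ij}+\frac{2\gamma m_{ij}}{g_{ij}\jb{R}^2}\Big)\Big]-2|Q| .
\end{equation}

We claim that the square bracket is at least $(6\gamma-C\kappa)/(\jb{R}^2\ell(R))$. If $2(1-\gamma)\jb{R}^2\ge1$, Lemma~\ref{lm:g}\,i) shows that each summand is at least $2\gamma/(g_{ij}\jb{R}^2)$. The claim then follows from $g_{ij}\le\ell(R)+C\le(1+C\kappa)\ell(R)$. In the opposite case, the first term suffices: $3/\jb{R}^2\ge6(1-\gamma)\ge6/\ell(R)$, provided that $\kappa\le1-\gamma$.

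Next we show that
\begin{equation}\label{eq:Q}
|Q|\le\frac{C\kappa}{\jb{R}^2\ell(R)} .
\end{equation}
If all three distances are at least $R/4$, then $|b_{ij}|\le C/(\jb{R}\ell(R))$ for all pairs, and \eqref{eq:Q} follows from $\ell\ge1/\kappa$. Otherwise, say $|x_{12}|<R/4$. The largest distance is at least $R$, so the segment from $x_{13}$ to $x_{23}$ stays at distance at least $3R/4$ from the origin. By Lemma~\ref{lm:g}\,ii),
\[
|b_{13}|+|b_{23}|\le \frac{C}{\jb{R}\ell(R)},\qquad|b_{13}-b_{23}|\le\frac{C|x_{12}|}{\jb{R}^2\ell(R)},\qquad|x_{12}|\,|b_{12}|\le C\kappa ,
\]
and \eqref{eq:Q} follows again.

Hence the right side of \eqref{eq:loc} is at least $\jb{R}^{-2}\big(1+(6-\delta-C\kappa)/\ell(R)\big)$. On the other hand,
\[
\frac{|\nabla w|^2}{w^2}\le\frac1{\jb{R}^2}\Big(1+\frac\beta{\ell(R)}\Big)^2\le\frac1{\jb{R}^2}\Big(1+\frac{6-2\delta+9\kappa}{\ell(R)}\Big).
\]
For small $\kappa$ this proves the lemma.
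\end{proof}

\subsection{Suppression of triple collisions}

Later we have to add up the errors from all pairs and triples without losing powers of $N$. For this purpose we introduce weights that detect additional collisions. For a set $\alpha$ of two or three indices, let
\begin{equation}\label{eq:s}
s_\alpha=\Big(1+N^9\sum_{\{k,l\}}\chi\big(L^{-7/8}|x_{kl}|\big)^2\Big)^{1/2}.
\end{equation}
If $|\alpha|=2$, the sum runs over the pairs disjoint from $\alpha$. If $|\alpha|=3$, it runs over the pairs not contained in $\alpha$. Then
\begin{equation}\label{eq:sprop}
1\le s_\alpha\le N^6,\qquad|\nabla s_\alpha|\le N^CL^{-7/8},\qquad s_{ij}\le s_{ijk}.
\end{equation}
From now on $\kappa$ is fixed, and constants may depend on it.

\begin{prop}\label{prop:three}
For large $N$,
\[
\int s_{123}^2\Big(\frac{|\nabla\Psi|^2}{\jb{R}^3}+\frac{|\Psi|^2}{\jb{R}^5}\Big)\le C\cE .
\]
\end{prop}

\begin{proof}
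\emph{Step 1: the density without the weight $s_{123}$.} Let $Z=w\,\chi(16R/L)$ and $\Phi=(\tH-E_N'L^{-2})\Psi\in\cP$. Since $\tH\ge E_N'L^{-2}$, we have $\|\Phi\|\le(K-E_N')_+L^{-2}$. In $\fh[Z\Psi]$ we drop the interactions between $\{1,2,3\}$ and the other particles. We bound the energy of the other particles from below by $E_N'L^{-2}$, and we apply Lemma~\ref{lm:hardy} to the first three. Note that $\ell(R)\ge N/3$ for $R\ge\sqrt L$. In particular,
\[
|\nabla Z|^2\le\chi(16R/L)^2|\nabla w|^2+CL^{-4}N^{-2\beta}.
\]
Therefore \eqref{eq:IMS} gives
\begin{equation}\label{eq:agmon3}
\frac\delta2\int_{R\le L/16}\frac{|\Psi|^2}{\jb{R}^4\ell(R)^{2\beta+1}}\le CL^{-4}N^{-2\beta}+\int Z^2|\Psi||\Phi| .
\end{equation}

We split the last integral at $R=\sqrt L$. We have $\int_{R\le\sqrt L}\jb{R}^{-2}dx_2dx_3\le CL$. By the Cauchy-Schwarz inequality and Lemma~\ref{lm:crude}, the inner part is at most $CK^2L^{-3}\|\Phi\|\le CK^3L^{-5}$, which is negligible. On the outer part, $Z^2\le CN^{-2\beta}R^{-2}\one(R\le L/8)$. Hardy's inequality in $\R^4$, with a cutoff supported in $\{R\le L/6\}$, and \eqref{eq:kin} show that
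\[
\big\|\one(R\le L/8)R^{-1}u\big\|^2\le C\sum_{i=1}^3\|\nabla_iu\|^2+CL^{-2}\|u\|^2\le CL^{-2}(1+K/N)\|u\|^2\qquad(u\in\cP).
\]
Applying this to $\Psi$ and to $\Phi$, we bound the outer part by $C\cE$. Since $\ell(R)^{2\beta+1}\le C\jb{R}$, and since $\jb{R}^{-5}\le CL^{-5}$ for $R\ge L/16$, we conclude from \eqref{eq:agmon3} that $\int\jb{R}^{-5}|\Psi|^2\le C\cE$.

\emph{Step 2: insertion of the weight.} Consider a pair $\{k,l\}$ with $l\notin\{1,2,3\}$. We apply Lemma~\ref{lm:crude} with $I=\{2,3,l\}$, integrating first over $x_l$. This gives
\[
\int\jb{R}^{-5}\chi(L^{-7/8}|x_{kl}|)^2|\Psi|^2\le CK^3L^{-6}L^{7/4},
\]
which is negligible. Hence
\begin{equation}\label{eq:step2}
\int s_{123}^2\jb{R}^{-5}|\Psi|^2\le C\cE .
\end{equation}

\emph{Step 3: the gradient.} Now let $Z=s_{123}\jb{R}^{-3/2}$. By \eqref{eq:IMS} and $\tV\ge0$,
\[
\|Z\nabla\Psi\|^2\le2\|Z\Psi\|\,\|Z\tH\Psi\|+4\big\||\nabla Z|\Psi\big\|^2 .
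\]
Using Lemma~\ref{lm:crude} on $\{R\le L\}$ and the trivial bound on $\{R>L\}$, we get $\langle u,\jb{R}^{-3}u\rangle\le CK^2L^{-3}\|u\|^2$ for $u\in\cP$. The first term on the right is therefore at most $N^CL^{-5}$. By \eqref{eq:sprop},
\[
|\nabla Z|^2\le Cs_{123}^2\jb{R}^{-5}+N^CL^{-7/4}\jb{R}^{-3}.
\]
The first contribution is controlled by \eqref{eq:step2}, and the second is negligible.
\end{proof}

\section{Two-body collisions}\label{sec:two}

For $|x_{ij}|<L/4$ we define
\begin{equation}\label{eq:v}
v_{ij}=\Big(\tfrac12(\nabla_i-\nabla_j)-b(x_{ij})\Big)\Psi=\tfrac12\,g(x_{ij})\,(\nabla_i-\nabla_j)\frac{\Psi}{g(x_{ij})} .
\end{equation}
This vector field measures how far $\Psi$ is from a multiple of the scattering solution. The energy only gives $\|v_{ij}\|^2\le N^CL^{-2}$, whereas we need the order $L^{-4}$ within the range of the interaction. The gain comes from bosonic symmetry, which makes $v_{ij}$ odd in $x_{ij}$.

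\begin{prop}\label{prop:two}
For small $\kappa$ and large $N$,
\[
\int_{|x_{12}|\le1}s_{12}^2|v_{12}|^2\le CN\cE .
\]
\end{prop}

\begin{proof}
We use the coordinates $r=x_{12}$ and $X=x_2+r/2$, in which $\Delta_1+\Delta_2=2\Delta_r+\frac12\Delta_X$. We write $v=v_{12}=(\nabla_r-b)\Psi$ and $s=s_{12}$. Since $b\in L^2(\R^2)$, Lemma~\ref{lm:crude} and \eqref{eq:kin} give
\begin{equation}\label{eq:vcrude}
\big\|\one(|r|<L/4)(\nabla_r-b)u\big\|^2\le CKL^{-2}\|u\|^2\qquad(u\in\cP).
\end{equation}
Define
\[
d=\min\Big(L^{3/4},\ \min_{k\ge3}|x_k-X|\Big),\qquad\zeta=\chi\big(8\jb{r}/d\big),\qquad Z=\jb{r}^{-1/2}\zeta s .
\]
The weight $Z$ is Lipschitz and even in $r$. On its support, $4\jb{r}\le d\le L^{3/4}$, so $x_1$ and $x_2$ are at distance more than $3$ from all other particles. Near this support, $\tH$ is therefore the sum of $-2\Delta_r+\tV(r)$ and an operator acting only on $X,x_3,\dots,x_N$. Differentiating the identity $g^{-1}(-2\Delta_r+\tV)(gu)=(-2\Delta_r-4b\cdot\nabla_r)u$, with $u=\Psi/g$, we find there
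\begin{equation}\label{eq:veq}
\tH v-4(\nabla b)(r)\,v=v',\qquad v':=(\nabla_r-b)\tH\Psi .
\end{equation}
Here $\tH$ acts on each component of $v$. By \eqref{eq:IMS},
\begin{equation}\label{eq:agmon2}
\fh[Zv]=4\langle Zv,(\nabla b)Zv\rangle+\big\||\nabla Z|v\big\|^2+\re\langle Z^2v,v'\rangle .
\end{equation}

Since $\Psi$ is even in $r$, the function $Zv$ is odd in $r$. It has mean zero on each circle $|r|=\text{const}$, and the angular part of the kinetic energy gives
\[
\fh[Zv]\ge2\|\nabla_r(Zv)\|^2\ge2\big\|Zv/\jb{r}\big\|^2 .
\]
By Lemma~\ref{lm:g}\,ii), $4|\nabla b|\le C\kappa\jb{r}^{-2}\le\frac14\jb{r}^{-2}$, with a universal $C$. For the full gradient we have $|\nabla\jb{r}^{-1/2}|^2=2|\nabla_r\jb{r}^{-1/2}|^2\le\frac12\jb{r}^{-3}$. Moreover, $|\nabla\zeta|\le C\jb{r}^{-1}\one_G$, where $G=\{4\jb{r}\le d\le8\jb{r}\}$. On the support of $\zeta$, \eqref{eq:sprop} gives $|\nabla s|^2\le N^CL^{-1/4}\jb{r}^{-2}$. Altogether, for large $N$,
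\[
|\nabla Z|^2\le\tfrac54\,Z^2\jb{r}^{-2}+Cs^2\jb{r}^{-3}\one_G .
\]
We insert these bounds into \eqref{eq:agmon2}. Since $2-\frac14-\frac54>0$, the Cauchy-Schwarz inequality yields
\begin{equation}\label{eq:agmon2b}
\big\|Zv/\jb{r}\big\|^2\le C\int_Gs^2\jb{r}^{-3}|v|^2+C\big\|\jb{r}Zv'\big\|^2 .
\end{equation}

By \eqref{eq:vcrude} with $u=\tH\Psi$, the last term is at most $N^CL^{3/4}L^{-6}$, which is negligible. On the part of $G$ where $d=L^{3/4}$, we have $\jb{r}\ge L^{3/4}/8$. By \eqref{eq:vcrude}, this part contributes at most $N^CL^{-9/4}L^{-2}$, which is also negligible. On the rest of $G$, we have $d=|x_k-X|$ for some $k\ge3$. Since $R_{12k}^2=\frac12|r|^2+\frac23|x_k-X|^2$, the quantities $\jb{R_{12k}}$ and $\jb{r}$ are then comparable. With $|v|\le|\nabla\Psi|+C|\Psi|/\jb{r}$ and $s\le s_{12k}$, we obtain there
\begin{equation}\label{eq:dom}
s^2\jb{r}^{-3}|v|^2\le C\sum_{k\ge3}s_{12k}^2\Big(\frac{|\nabla\Psi|^2}{\jb{R_{12k}}^3}+\frac{|\Psi|^2}{\jb{R_{12k}}^5}\Big).
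\end{equation}
By Prop.~\ref{prop:three} and symmetry, the right side has integral at most $CN\cE$. Thus \eqref{eq:agmon2b} proves the required bound on $\{|r|\le1,\ \zeta=1\}$. On $\{|r|\le1,\ \zeta<1\}$ we have $d<8\sqrt2$. Then $R_{12k}\le C$ for some $k$, and \eqref{eq:dom} holds on this set as well.
\end{proof}

\section{Proof of Proposition \ref{prop:comp}}\label{sec:comp}

In the present units, $S=\{\min|x_{ij}|\le4\}$. Lemma~\ref{lm:crude} gives $\|\one_S\Psi\|^2\le CN^2KL^{-2}$, which proves \eqref{eq:J1}.

Write $J=F\Theta$, where $F=\prod_{i<j}q(x_{ij})$ and $\Theta=\prod_{|\alpha|=3}(1-\chi(R_\alpha/2))$. By Lemma~\ref{lm:g}\,iii), $J$ is Lipschitz and $\Delta(J\Psi)\in L^2$. Hence $J\Psi\in D(H)$, and
\begin{equation}\label{eq:res}
(HJ-J\tH)\Psi=\Theta\,(HF-F\tH)\Psi-\big[2\nabla\Theta\cdot\nabla(F\Psi)+(\Delta\Theta)F\Psi\big].
\end{equation}
This function vanishes outside $S$.

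Call a pair $\{i,j\}$ close if $|x_{ij}|\le1$. If two close pairs share a particle, the corresponding triple has hyperradius at most $\sqrt2$. In a neighborhood of the support of $\Theta$, close pairs are therefore disjoint. In particular, all products $\nabla q(x_{ij})\cdot\nabla q(x_{ik})$ with $j\neq k$ vanish there. By \eqref{eq:q},
\[
\Theta\,(HF-F\tH)\Psi=-4\,\Theta\sum_{i<j}\Big(\prod_{\{k,l\}\ne\{i,j\}}q(x_{kl})\Big)\nabla q(x_{ij})\cdot v_{ij}.
\]
Only close pairs contribute. If $\{i,j\}$ is close, all other close pairs are disjoint from it, so the number of close pairs is at most $s_{ij}^2$. Using $|q|\le1$, the Cauchy-Schwarz inequality and Prop.~\ref{prop:two}, we find
\[
\|\Theta\,(HF-F\tH)\Psi\|^2\le C\sum_{i<j}\int_{|x_{ij}|\le1}s_{ij}^2|v_{ij}|^2\le CN^3\cE .
\]

For the square bracket in \eqref{eq:res}, let $\nu$ be the number of triples $\alpha$ with $R_\alpha\le4$. Then $|\nabla\Theta|\le C\nu$ and $|\Delta\Theta|\le C\nu^2$. On the support of $\Theta$, each particle belongs to at most one close pair. Hence $|\nabla_iF|\le C$ for every $i$, and $|\nabla\Theta\cdot\nabla F|\le C\nu$. The square bracket is thus bounded by $C\nu^2(|\nabla\Psi|+|\Psi|)$. We claim that
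\[
\nu^4\le\sum_{|\alpha|=3}\one(R_\alpha\le4)\,s_\alpha^2 .
\]
This is clear if $\nu\le1$. If $\nu\ge2$ and $R_\alpha\le4$, a second such triple contains a pair at distance less than $7$ that is not contained in $\alpha$. Then $s_\alpha^2\ge N^9\ge\nu^3$, which proves the claim. By Prop.~\ref{prop:three}, the squared norm of the square bracket is at most $CN^3\cE$.

We have shown that $\|(HJ-J\tH)\Psi\|^2\le CN^3\cE$. Returning to the original units multiplies the left side by $L^4$. Since $3-2\beta=-3+2\delta$, this gives \eqref{eq:comp}. \qed

\section{Proof of Theorems \ref{thm:main} and \ref{thm:GP}}\label{sec:proof}

We return to the original units. On the torus, let $\tE_1\le\tE_2\le\dots$ be the eigenvalues of $\tH_N$, with orthonormal eigenvectors $\Psi_j$. The following proposition is deduced from \cite{CCS2} in Appendix~\ref{app}.

\begin{prop}\label{prop:ref}
Fix $\kappa$.
\begin{enumerate}[a)]
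\item For every $j$ and every $\delta>0$, we have $\tE_j=E_N+e_j+O(N^{-1/10+\delta})$. Moreover, $E_N'=2\pi N+O(1)$.
\item Let $e_n<e_{n+1}$. For each $N$, let $\Xi_1,\dots,\Xi_n$ be orthonormal vectors with $\langle\Xi_j,\tH_N\Xi_j\rangle\le E_N+e_j+o(1)$. Then, for every $e\in\{e_1,\dots,e_n\}$, the projection onto the span of $\{U_N\Xi_j:e_j=e\}$ converges in norm to the projection onto $\ker(\bH-e)$. In particular, this holds for $\Xi_j=\Psi_j$.
\end{enumerate}
\end{prop}

We also need to orthonormalize approximate eigenvectors without losing accuracy.

\begin{lemma}\label{lm:ortho}
Let $A$ be self-adjoint, let $D$ be a real diagonal $n\times n$ matrix, and let $\Phi:\mathbb{C}^n\to D(A)$ be linear. Suppose that $\|A\Phi-\Phi D\|\le\eta$ and that $G=\Phi^*\Phi$ satisfies $\|G-1\|\le1/2$. Then the isometry $\Phi'=\Phi G^{-1/2}$ satisfies $\|A\Phi'-\Phi'D\|\le C\eta$, with a universal constant $C$.
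\end{lemma}

\begin{proof}
We have $[G,D]=(A\Phi-\Phi D)^*\Phi-\Phi^*(A\Phi-\Phi D)$, so $\|[G,D]\|\le3\eta$. The power series of $G^{-1/2}$ around $1$ gives $\|[G^{-1/2},D]\|\le C\eta$. Now use $A\Phi'-\Phi'D=(A\Phi-\Phi D)G^{-1/2}+\Phi[D,G^{-1/2}]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $\delta<1$ and, after increasing $n$, that $e_n<e_{n+1}$. Choose $\kappa$ as in Prop.~\ref{prop:comp} and let $K=E_N+e_n+1$. By Prop.~\ref{prop:ref}\,a), the range of $P$ contains $\Psi_1,\dots,\Psi_n$ for large $N$, and both $K-E_N'$ and $K/N$ are bounded. Hence
\begin{equation}\label{eq:low}
\|(H_NJ-J\tH_N)P\|\le CN^{-3/2+\delta}.
\end{equation}
We put $E_{N,j}=\tE_j$ and apply Lemma~\ref{lm:ortho} to the vectors $J\Psi_j$. This produces orthonormal vectors $\Phi_{N,j}$ satisfying \eqref{eq:width}. By \eqref{eq:J1}, $\|\Phi_{N,j}-\Psi_j\|\to0$. Thus \eqref{eq:levels} follows from Prop.~\ref{prop:ref}, and part b) is proved.

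The operators in \eqref{eq:strong} are contractions, and the eigenvectors of $\bH$ span a dense subspace. For part a) it is therefore enough to consider $\xi\in\ker(\bH-e)$. Choose $n$ with $e\le e_n$. By Prop.~\ref{prop:ref}\,b), the vector $U_N^*\xi$ is within $o(1)$ of a vector $\psi$ in the span of $\{\Psi_j:e_j=e\}$. By \eqref{eq:duh}, \eqref{eq:low} and Prop.~\ref{prop:ref}\,a),
\[
e^{-it(H_N-E_N)}\psi=e^{-it(\tH_N-E_N)}\psi+o(1)=e^{-ite}\psi+o(1),
\]
uniformly for $|t|\le t_0$. Since $U_N\psi\to\xi$, this proves \eqref{eq:strong}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:GP}]
Choose $\kappa$ as in Prop.~\ref{prop:comp}, with $\delta=1/4$. The potential in $\tH_N$ is non-zero, non-negative, bounded, radial and compactly supported. For such potentials, the main theorem of \cite{JLP} states the following. Let $\psi_N\in H^2(\R^{2N})$ be symmetric and normalized. Assume that its one-particle density matrix converges to $|\varphi\rangle\langle\varphi|$, that
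\begin{equation}\label{eq:JLP}
N^{-1}\langle\psi_N,\tH_N\psi_N\rangle\to\|\nabla\varphi\|^2+2\pi\|\varphi\|_4^4 ,
\end{equation}
and that $\varphi_t\in H^3(\R^2)$. Then the one-particle density matrix of $e^{-it\tH_N}\psi_N$ converges to $|\varphi_t\rangle\langle\varphi_t|$ in trace norm. The last hypothesis holds because the defocusing cubic equation is globally well-posed in $H^3(\R^2)$.

We construct such a sequence with $\|\psi_N-\varphi^{\otimes N}\|\to0$. Let $g_*=N+O(\log N)$ be the value of $g$ at radius $LN^{-2}$, and put $h(x)=\min(1,g(Lx)/g_*)$. Then $0\le h\le1$ and $h=1$ for $|x|\ge N^{-2}$. Moreover,
\[
\int\big(2|\nabla h|^2+L^2\tV(L\,\cdot)h^2\big)=\frac{4\pi}{g_*},\qquad\int|\nabla h|\le CN^{-3},
\]
where the first identity follows by integration by parts. Let $\psi_N=\varphi^{\otimes N}\prod_{i<j}h(x_{ij})$. We have
\begin{equation}\label{eq:prod}
0\le1-\prod h(x_{ij})^2\le\sum\one(|x_{ij}|\le N^{-2})
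\end{equation}
for any collection of pairs, and $\varphi$ and $\nabla\varphi$ are bounded. Hence $\|\psi_N-\varphi^{\otimes N}\|^2\le CN^{-2}$.

In the energy, the terms containing one factor $\nabla h$ and one factor $\nabla\varphi$ are $O(N^2\|\nabla h\|_1)=o(1)$. The terms containing the gradients of two different factors $h$ are $O(N^3\|\nabla h\|_1^2)=o(1)$. By \eqref{eq:prod}, the remaining terms equal
\[
N\|\nabla\varphi\|^2+\frac{N(N-1)}2\,\frac{4\pi}{g_*}\|\varphi\|_4^4+o(N).
\]
After an approximation in $H^1$ by symmetric $H^2$-functions, and normalization, $\psi_N$ satisfies \eqref{eq:JLP}.

Now let $K=N^{3/2}$. By \eqref{eq:JLP}, $\|(1-P)\psi_N\|^2\le CN^{-1/2}$. The right side of \eqref{eq:comp} is at most $CN^{-1/4}$. By \eqref{eq:duh} and unitarity,
\[
\big\|e^{-itH_N}\varphi^{\otimes N}-e^{-it\tH_N}\psi_N\big\|\le o(1)+C(1+|t|)N^{-1/4}.
\]
The two one-particle density matrices therefore have the same limit.
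\end{proof}

\section{Proof of Theorem \ref{thm:exp}}\label{sec:exp}

The error in Prop.~\ref{prop:comp} is supported in the small set $S$, so it is exponentially small in $H^{-1}$. We show that, for most coupling constants, such an error can be removed by a small change of the vector.

Let $f_\lambda$ solve \eqref{eq:scat} for $\lambda V$, with $f_\lambda(0)=1$. It is given by a convergent Volterra series $1+\lambda f^{(1)}+\dots$. Hence the coefficient $c_1(\lambda)=\frac\lambda{4\pi}\int Vf_\lambda$ of the logarithm is an entire function. It does not vanish identically. Indeed, if $\int V=0$, then $f^{(1)}$ is constant for $|x|\ge R_0$ and $\int Vf^{(1)}=-2\int|\nabla f^{(1)}|^2<0$. The resonant couplings thus form a discrete set, which contains $0$.

It suffices to prove the theorem for fixed $n$ with $e_n<e_{n+1}$, fixed $\delta\in(0,1)$, and almost every $\lambda$ in a compact interval $I$ of non-resonant couplings. Replacing $V$ by $-V$ if necessary, we assume $I\subset(0,\infty)$. On $I$, the scattering length is smooth, and the normalized scattering solutions are locally Lipschitz, uniformly in $\lambda$. We can therefore fix one $\kappa$ for which Prop.~\ref{prop:comp} holds uniformly in $\lambda\in I$. We write $H_N(\lambda)$, $\tH_N(\lambda)$ and $J(\lambda)$ for the corresponding operators. Then
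\[
H_N(\lambda)=\cT-1+\lambda\cV,\qquad\cT=1-\sum_j\Delta_{x_j},\qquad\cV=\sum_{i<j}e^{2N}V(e^Nx_{ij}).
\]
H\"older's inequality and the Sobolev inequality $\|u\|_{L^{2N}(\Lambda)}^2\le CN\|u\|_{H^1(\Lambda)}^2$ imply
\begin{equation}\label{eq:form}
\sum_{i<j}e^{2N}|W(e^Nx_{ij})|\le CN^3\|W\|_2\,\cT
\end{equation}
for all $W\in L^2(\R^2)$ supported in a fixed disk.

\emph{Step 1: freezing the coupling.} Divide $I$ into at most $Ce^N$ intervals $I'$ of length at most $e^{-N}$. Let $\lambda_0$ be the left endpoint of $I'$, and let $E_j^0$ and $\Psi_j^0$ be the eigenvalues and orthonormal eigenvectors of $\tH_N(\lambda_0)$. For $\lambda\in I'$, \eqref{eq:form} gives
\[
\pm\big(\tH_N(\lambda)-\tH_N(\lambda_0)\big)\le CN^3e^{-N}\cT\le CN^3e^{-N}\big(\tH_N(\lambda)+1\big).
\]
Fix $\lambda$, and let $I'$ be the interval containing it. By the min-max principle and Prop.~\ref{prop:ref}, applied to $\tH_N(\lambda)$ with $\Xi_j=\Psi_j^0$, the numbers $E_j^0$ and the vectors $\Psi_j^0$, $j\le n$, satisfy \eqref{eq:levels}. In particular, $E_n^0\le N^2$ for large $N$. We may therefore discard the intervals $I'$ on which $E_n^0>N^2$.

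On a remaining interval, fix $j\le n$ and put $E=E_j^0$ and $u=J(\lambda_0)\Psi_j^0$. By Prop.~\ref{prop:comp} with $K=N^2$, the function $(H_N(\lambda_0)-E)u$ has norm at most $CN$ and is supported in $S$. By \eqref{eq:form}, $\one_S\le CN^3e^{-2N}\cT$. Furthermore, $|\nabla J|\le CN^3e^N\one_S$, so \eqref{eq:J1} gives $\|\cT^{1/2}u\|\le N^C$. Using \eqref{eq:form} once more, we obtain for $\lambda\in I'$
\begin{equation}\label{eq:phi}
(H_N(\lambda)-E)u=\cT^{1/2}\big(\phi_1+(\lambda-\lambda_0)\phi_2\big),\qquad\|\phi_1\|\le N^Ce^{-N},\quad\|\phi_2\|\le N^C .
\end{equation}
Here $\phi_1=\cT^{-1/2}(H_N(\lambda_0)-E)u$ and $\phi_2=\cT^{-1/2}\cV u$ do not depend on $\lambda\in I'$.

\emph{Step 2: the correction.} Let $\mu=1/\lambda$ and $A_\mu=\mu\cT+\cV-(E+1)/\lambda_0$. Then
\[
H_N(\lambda)-E=\lambda A_\mu+\theta,\qquad\theta=(E+1)(\lambda/\lambda_0-1)=O(N^2e^{-N}).
\]
With $\eta=e^{-(1-\delta)N}$ we define
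\[
u'(\lambda)=\lambda^{-1}(A_\mu-i\eta)^{-1}(H_N(\lambda)-E)u\in D(H_N(\lambda)).
\]
By construction,
\begin{equation}\label{eq:corr}
\big\|(H_N(\lambda)-E)\big(u-u'(\lambda)\big)\big\|=|i\lambda\eta+\theta|\,\|u'(\lambda)\|\le C\eta\,\|u'(\lambda)\| .
\end{equation}

\emph{Step 3: averaging.} The operator $M=\cT^{-1/2}\big(\cV-(E+1)/\lambda_0-i\eta\big)\cT^{-1/2}$ is bounded, and $\im M\le0$. For $\mu>0$, the operator $\mu+M$ has the bounded inverse $\cT^{1/2}(A_\mu-i\eta)^{-1}\cT^{1/2}$. Thus, for $\phi\in\{\phi_1,\phi_2\}$,
\[
\eta\,\big\|(A_\mu-i\eta)^{-1}\cT^{1/2}\phi\big\|^2=\im F(\mu),\qquad F(z)=\langle\phi,(z+M)^{-1}\phi\rangle .
\]
The function $F$ is analytic in the lower half-plane and continuous up to $(0,\infty)$. It satisfies $\im F\ge0$ there, and $zF(z)\to\|\phi\|^2$ as $|z|\to\infty$. By the Herglotz representation, $\int_0^\infty\im F(\mu)\,d\mu\le\pi\|\phi\|^2$. Together with \eqref{eq:phi}, this gives
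\[
\int_{I'}\|u'(\lambda)\|^2d\lambda\le N^Ce^{-2N}\eta^{-1}=N^Ce^{-(1+\delta)N}.
\]
Summing over the intervals $I'$, with $u'=0$ on the discarded ones, we get $\int_I\|u'(\lambda)\|^2d\lambda\le N^Ce^{-\delta N}$. This is summable in $N$. Hence, for almost every $\lambda\in I$ and all $j\le n$, we have $\|u'(\lambda)\|\to0$ as $N\to\infty$.

For such $\lambda$, the $n$ vectors $u-u'(\lambda)$ are within $o(1)$ of the orthonormal vectors $\Psi_j^0$. By \eqref{eq:corr}, they are approximate eigenvectors with error $o(\eta)$. Lemma~\ref{lm:ortho} now gives the vectors $\Phi_{N,j}$, with $E_{N,j}=E_j^0$. \qed

\appendix

\section{Proof of Proposition \ref{prop:ref}}\label{app}

The potential $\varrho^{-2}\tV(\cdot/\varrho)$ is smooth, non-negative, radial, compactly supported and independent of $N$, so the results of \cite{CCS2} apply to $\tH_N$. The first claim in a) is \cite[Theorem 1.1]{CCS2}, with eigenvalues counted with multiplicity as in Sect.~5 of that paper. The constant \eqref{eq:EN} is written in the form given in Remark iv) after that theorem. The number $E_N'$ is the ground state energy of \eqref{eq:H} with $N-3$ in place of $N$, for the fixed potential $e^6\varrho^{-2}\tV(e^3\,\cdot/\varrho)$. The same theorem gives $E_N'=2\pi N+O(1)$.

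We turn to b). Let $k\le n$ with $e_k<e_{k+1}$. Let $P_k$ and $Q_k$ be the projections onto the spans of $\Psi_1,\dots,\Psi_k$ and of $\Xi_1,\dots,\Xi_k$. The numbers $\langle\Psi_j,Q_k\Psi_j\rangle$ lie in $[0,1]$ and add up to $k$. Therefore
\[
\sum_{j\le k}\langle\Xi_j,\tH_N\Xi_j\rangle\ge\sum_{j\le k}\tE_j+(\tE_{k+1}-\tE_k)\big(k-\Tr P_kQ_k\big).
\]
By a) and the assumption, $\|P_k-Q_k\|_{\rm HS}^2=2(k-\Tr P_kQ_k)\to0$. Hence all admissible families have asymptotically the same projections, and it is enough to prove b) for one of them.

We use the trial states of \cite{CCS2}. Let $\xi_j$ be orthonormal occupation number vectors with $T^*\bH T\xi_j=e_j\xi_j$. In the proof of the upper bounds in \cite[Sect.~5]{CCS2} it is shown that
\[
\Xi_j=U_N^*\cW_N\xi_j,\qquad\cW_N=e^Be^Ae^De^{B_\tau},
\]
satisfy $\langle\Xi_j,\tH_N\Xi_j\rangle\le E_N+e_j+o(1)$. The antisymmetric generators act on the sectors with at most $N$ particles, and we extend them by zero. With $\mathcal N_+$ the number operator and $b_p=(1-\mathcal N_+/N)^{1/2}a_p$, they are
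\begin{gather*}
B=\frac12\sum_p\eta_pb_p^*b_{-p}^*-{\rm h.c.},\qquad A=\frac1{\sqrt N}\sum_{p,v}\eta_pb_{p+v}^*a_{-p}^*a_v-{\rm h.c.},\\
D=\frac1{4N}\sum_{r}\sum_{v,w\in P_L}\eta_ra_{v+r}^*a_{w-r}^*a_va_w-{\rm h.c.},\qquad B_\tau=\frac12\sum_{p\in P_L}\tau_p^{(N)}b_p^*b_{-p}^*-{\rm h.c.}
\end{gather*}
All momenta lie in $\Lambda_+^*$, and $P_L=\{|p|\le N^{27/10}\}$. By \cite[Lemma 2.2 and Sect.~4.1]{CCS2}, we have $\|\eta\|_2\le CN^{-5/2}$, $|\tau_p^{(N)}|\le C|p|^{-2}$, and $\tau_p^{(N)}\to\tau_p$ for every $p$.

Let $\xi$ be a finite linear combination of occupation number vectors. Only finitely many modes of $\xi$ can be annihilated, so $\|B\xi\|+\|A\xi\|+\|D\xi\|\le C_\xi\|\eta\|_2\to0$. Since $\one_{P_L}\tau^{(N)}\to\tau$ in $\ell^2$, the vector $B_\tau\xi$ converges to the generator of $T$ applied to $\xi$. Such vectors $\xi$ form a core for this generator. Convergence of generators on a core of the limit implies strong convergence of the unitary groups. Hence $e^B,e^A,e^D\to1$ and $e^{B_\tau}\to T$ strongly. It follows that $U_N\Xi_j=\cW_N\xi_j\to T\xi_j$. The vectors $T\xi_j$ with $e_j=e$ form an orthonormal basis of $\ker(\bH-e)$, which proves b). \qed

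\end{document}
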